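# A short proof of the risk bound for deep quantile regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shen, Jiao, Lin, Horowitz and Huang [1] bound the excess risk of quantile regression with deep ReLU networks when the quantile function is a composition of low-dimensional Hölder maps. We give a short proof whose only non-elementary input is Warren's bound on the sign patterns of polynomials. In particular, the approximation rate $(NL)^{-2\alpha/t}$ is proved rather than quoted. The theorem as printed in [1] is false in four independent ways. We make four corresponding amendments and show by counterexamples that none can be dropped. In all other respects our statement is at least as strong as the original.

## 1. The theorem

We write $[\,\cdot\,]$ for an indicator and $\sigma(u)=\max(u,0)$.

**Data and loss.** Let $(X_k,Y_k)_{k\le n}$, $n\ge2$, be independent copies of $(X,Y)$. Let $P$ be their law and $P_n$ their empirical law. The predictor $X\in[0,1]^d$ has law $\nu$. Let $f_0$ be the conditional $\tau$-quantile of $Y$, with $|f_0|\le B$ and $B\ge1$. Put
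$$\rho(u)=u(\tau-[u\le0]),\qquad \ell_f(x,y)=\rho(y-f(x))-\rho(y-f_0(x)),\qquad \mathcal E(f)=P\ell_f .$$
The function $\rho$ is Lipschitz with constant $\lambda_\tau=\max(\tau,1-\tau)$. So the excess risk $\mathcal E(f)$ is finite for bounded $f$, whatever the tails of $Y$.

**Structure.** Assume $f_0=h_q\circ\dots\circ h_0$ with $h_i:I_i^{d_i}\to I_{i+1}^{d_{i+1}}$. Here $I_i$ is a compact interval of length $R_i$, and $I_0=[0,1]$, $d_0=d$, $d_{q+1}=1$. Each component of $h_i$ depends on at most $t_i$ variables. It is Hölder for the Euclidean norm, with exponent $\alpha_i\in[0,1]$ and constant $\lambda_i$ (we take $0^0=1$). The maps $h_i$ with $i\in J$ are affine. Put $\beta_i=\prod_{j>i}\alpha_j$.

**Estimator.** Let $\mathcal F$ consist of the ReLU networks with $D$ hidden layers of width $W$ that are bounded by $B$. Let $S$ be the number of weights and biases of this architecture. Let $\hat f\in\mathcal F$ be measurable and minimize the empirical check loss, either exactly or to within $1/n$.

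**Two optional conditions.** These are Assumptions 3 and 4 of [1].

- **(Q)** $\mathcal E(f)\le c^0\|f-f_0\|_{L^2(\nu)}^2$ whenever $\|f-f_0\|_\infty\le\delta^0$. Put $c_\tau=\max(c^0,\lambda_\tau/\delta^0)$.
- **(M)** For $\nu$-almost every $x$, the distribution function $F_x$ of $Y-f_0(X)$ given $X=x$ satisfies $F_x(0)=\tau$ and $|F_x(u)-\tau|\ge\kappa|u|$ for $|u|\le\gamma$. Put $c_{\kappa,\gamma}=\max\{2/\kappa,4/(\kappa\gamma)\}$.

The equality $F_x(0)=\tau$ is also used in [1], in the proof of its Lemma 5. Set $\Psi(a)=\lambda_\tau a$ in general, and $\Psi(a)=\min(\lambda_\tau a,\,c_\tau a^2)$ when (Q) holds.

### The printed statement

For positive integers $N_i,L_i$, put $w_i=\max\{4t_i\lfloor N_i^{1/t_i}\rfloor+3t_i,\ 12N_i+8\}$ and
$$A_i=18^{\beta_i}\,t_i^{-\alpha_i/2}\,(N_iL_i)^{-2\alpha_i\beta_i/t_i}\prod_{j\ge i}\big(\lambda_jt_j^{\alpha_j/2}\big)^{\beta_j}.$$
In the notation of [1], $A_i=C_i^*\lambda_i^*t_i^*(N_iL_i)^{-2\alpha_i^*/t_i}$.

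Theorem 1 of [1] takes $W=\max_i d_iw_i$ and $D=\sum_{i\notin J}(12L_i+15)+2|J|$. It assumes that $\nu$ is absolutely continuous, that $\mathbb E|Y|^p<\infty$ for some $p>1$, and that $2n\ge\operatorname{Pdim}\mathcal F$. It asserts
$$\mathbb E\,\mathcal E(\hat f)\le C\lambda_\tau B\,\frac{SD\log S\log n}{n^{1-1/p}}+2\Psi\Big(\sum_{i\notin J}A_i\Big).\tag{1}$$
Theorem 2 of [1] adds (M) and transfers the bound to
$$\Delta^2(f)=\int\min\{|f-f_0|^2,|f-f_0|\}\,d\nu .$$

### What we prove

**Theorem.** *Suppose that $W\ge2$ and*
$$W\ge\min(d_i,t_id_{i+1})+(4N_i+4)d_{i+1}\quad(i\notin J),\qquad D\ge1+\sum_{i\notin J}(9L_i+1).\tag{2}$$
*Put*
$$V=\frac{SD\log n}{n},\qquad A=\sum_{i\notin J}3^{-\beta_i}R_i^{\alpha_i\beta_i}\,t_i^{\alpha_i/2}A_i .$$
*The following hold for every $\nu$, with no moment assumption on $Y$.*

*(a) $\ \mathbb E\,\mathcal E(\hat f)\le 42\lambda_\tau B\sqrt V+\Psi(A)$.*

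*(b) Under (M), $\ \mathbb E\,\mathcal E(\hat f)\le 808\,c_{\kappa,\gamma}\lambda_\tau BV+2\Psi(A)$, and $\Delta^2(\hat f)\le c_{\kappa,\gamma}\,\mathcal E(\hat f)$.*

Since $S\ge7$, we have $\log S\ge1$ and $\sqrt V\le SD\log n/\sqrt n$. Thus (a) gives the first term of (1) for every $p\le2$, with $C=42$. Part (b) gives it for every $p\le\infty$, with $C=808c_{\kappa,\gamma}$, and also gives the bound on $\Delta^2$.

**The four amendments.** Statement (1) cannot be proved verbatim. Section 6 shows that omitting any one of the following changes leaves a false statement.

1. For $p>2$ we assume (M). Without it, no exponent larger than $1/2$ is possible.
2. The side lengths $R_i$ enter $A$. They are lost in [1] when the domains are rescaled.
3. The factor $t_i^{\alpha_i/2}$ is restored. A factor at least this large is lost in the last computation of the proof of Theorem 3 in [1].
4. The width must accommodate $d_{i+1}$ parallel components, not $d_i$.

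The corrected width $\max_i d_{i+1}w_i$ satisfies (2), because $t_i+4N_i+4\le w_i$. The printed width also satisfies (2) when all $N_i$ are equal, as they are in Corollaries 2 and 3 of [1]. The printed depth always satisfies (2).

For example, assume (Q) and (M), and let $\alpha^*/t^*=\min_{i\notin J}\alpha_i\beta_i/t_i$. Take the printed architecture with $N_i=N$, $L_i=L$ and $NL\asymp n^{t^*/(4\alpha^*+2t^*)}$. Then $SD=O((NL)^2)$, and (b) gives the rate $n^{-2\alpha^*/(2\alpha^*+t^*)}\log n$.

## 2. Previous work and what is new

The argument in [1] quotes three results: the approximation theorem of Shen, Yang and Zhang [2], the pseudo-dimension bound of [3], and a covering theorem from [4]. It also truncates $Y$, applies Bernstein's inequality, and tracks the exceptional "trifling regions" of [2] through the composition.

Padilla, Tansey and Chen [5] treat quantile regression with sparse networks and bounded weights. Farrell, Liang and Misra [6] obtain fast rates for Lipschitz losses under a curvature condition. Yu, Tan, Wang and Zhou [7] and Ding, Li and Xue [8] prove high-probability bounds for deep quantile regression that allow heavy tails. That heavy tails need not slow the rate is therefore known.

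On the approximation side, [9] gains a logarithmic factor over [2]. Nagler [10] attains that sharper rate with bounded weights and simplifies the standard modules: interpolation, bit extraction and median smoothing. We do not reproduce these refinements, which (1) does not require. The survey [11] describes the standard statistical route through Rademacher complexity, chaining and peeling.

The contributions here are the proof and the counterexamples. Two simplifications drive the proof.

- **The comparison function only has to agree with a network on finite sets.** On a finite set, the discontinuous operation $(u,v)\mapsto v[u\ge0]$ costs two ReLUs. This one operation performs localization, table lookup and bit extraction exactly. No trifling regions, interpolation lemmas or median smoothing are needed.
- **One two-point inequality gives both the slow and the fast rate.** We apply it directly to a count of sign patterns. It replaces truncation, Bernstein's inequality, pseudo-dimension and covering theorems, and it needs no chaining or peeling.

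Several ingredients are borrowed, and all of these are reproved below. Bit extraction and the layer-by-layer count are due to Bartlett, Maiorov and Meir [12]; see also [3]. Coding a function by its increments comes from Yarotsky [13] and from [2], which also lists grid rows with gaps between them. Storing $N^2$ numbers in two layers appears in [2, 14]. The units $v[u\ge0]$ are those of [15]. Simulating one kind of unit by another on finite sets is familiar from VC lower bounds [16]. The negative quadratic term is the "offset" of [17], and the Lipschitz envelope is McShane's [18].

## 3. Approximation

A *gated network* is a sequence of layers followed by an affine map. Each unit is one of the following, where $u,v$ are affine functions of the preceding layer:

- a *wire* $v$, of cost 1;
- a *gate* $v[u\ge0]$, of cost 2.

The width is the largest total cost of a layer. Affine operations between layers are free. A *register* is a number carried along by wires. Outputs of gates can be added to it at no cost.

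**Lemma 1.** *On any finite set, a gated network agrees with a ReLU network of the same width and depth.*

*Proof.* For fixed reals $u,v$ and all large $\Lambda$,
$$v=\sigma(v+\Lambda)-\Lambda,\qquad v[u\ge0]=\sigma(\Lambda^2u+\Lambda+v)-\sigma(\Lambda^2u+\Lambda).$$
A finite set of inputs produces only finitely many pairs $(u,v)$, so one $\Lambda$ serves for all of them. ∎

**Lemma 2.** *Let $T(z)=c+\sum_{k=1}^{N^2L}c_k[z\ge z_k]$. If $z$ is in a register, then $T(z)$ can be added to another register using $2L$ layers of at most $N$ gates each.*

*Proof.* By splitting the sum, we may take $L=1$. Sort the thresholds increasingly and write them row by row in an $N\times N$ array $(z_{ij})$, with coefficients $(c_{ij})$. Let $r$ be the last row with $z_{r1}\le z$, or $r=1$ if there is none.

The first layer computes $[z\ge z_{i1}]$ for $2\le i\le N$. Every function of $r$ is affine in these units, since
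$$\phi(r)=\phi(1)+\sum_{i\ge2}(\phi(i)-\phi(i-1))[z\ge z_{i1}].$$
Thresholds in rows before $r$ are at most $z$, and those in rows after $r$ exceed $z$. Hence
$$T(z)=\Big(c+\sum_{i<r}\sum_jc_{ij}\Big)+\sum_{j=1}^Nc_{rj}\,[z-z_{rj}\ge0].$$
The first term, $c_{rj}$ and $z_{rj}$ are all functions of $r$. So a second layer of $N$ gates completes the computation. ∎

**Lemma 3.** *Let $M=N^2L^2$, and let $y_0,\dots,y_M$ be reals with increments $e_k=y_k-y_{k-1}\in\{\pm1\}$. Then a gated network of width $2N+4$ and depth $8L$ computes $z\mapsto y_{\lfloor z\rfloor}$ on $[0,M)$.*

*Proof.* On $[0,M)$, the three numbers
$$k=L\lfloor z/L\rfloor,\qquad y=y_k,\qquad\theta=\sum_{j=1}^Le_{k+j}2^{-j}$$
are step functions of $z$ with fewer than $N^2L$ jumps. By Lemma 2, $6L$ layers put them in three registers, while a fourth holds $z$. For $j=1,\dots,L$, use two layers of one gate each to perform
$$e\leftarrow2[\theta\ge0]-1;\qquad y\leftarrow y+e\,[z-k-j\ge0],\quad\theta\leftarrow2\theta-e .$$
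At the start of round $j$ we have $\theta=\sum_{i=j}^Le_{k+i}2^{j-1-i}$. The first term outweighs the rest, so $e=e_{k+j}$. At the end,
$$y=y_k+\sum_{j=1}^L e_{k+j}[z\ge k+j]=y_{\lfloor z\rfloor}.\qquad∎$$

**Lemma 4.** *Let $h:[0,1]^t\to\mathbb R$ satisfy $|h(x)-h(x')|\le\mu\|x-x'\|_2^\alpha$, with $0\le\alpha\le1$. There is a gated network of depth $9L$ and width $4N+4$, not counting wires that carry the inputs, whose error at every point is at most*
$$6\mu\,t^{\alpha/2}(NL)^{-2\alpha/t}.$$

*Proof.* We may assume $\mu>0$. Put $K=\lfloor(NL)^{2/t}\rfloor$ and $\omega=\mu(\sqrt t/K)^\alpha$. Since $K\ge\frac12(NL)^{2/t}$, it suffices to achieve error $3\omega$.

*Flatten the cube.* Define
$$m_j=\sum_{k=1}^{K-1}[Kx_j\ge k],\qquad z(x)=Kx_1+2K\sum_{j=2}^tK^{j-2}m_j .$$
Then $0\le z(x)<2K^t\le(2N)^2L^2$. The formula uses $(t-1)(K-1)$ gates. This is at most $2NL$, because for $t\ge2$ Bernoulli's inequality gives $\frac t2(K-1)\le K^{t/2}\le NL$. So $L$ layers of $2N$ gates compute $z(x)$ in one register.

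We claim that
$$K\|x-x'\|_\infty\le1+|z(x)-z(x')|.$$
If $x$ and $x'$ have the same digits $m_2,\dots,m_t$, then $K|x_1-x_1'|=|z(x)-z(x')|$ and $K|x_j-x'_j|\le1$ for $j\ge2$. Otherwise $|z(x)-z(x')|\ge K$. This proves the claim. As $\alpha\le1$, it follows that
$$|h(x)-h(x')|\le\omega\,(1+|z(x)-z(x')|).\tag{3}$$

*Follow the result by a walk.* The function
$$\varphi(u)=\inf_{x'}\{h(x')/\omega+|u-z(x')|\}$$
is 1-Lipschitz. By (3), $|\varphi(z(x))-h(x)/\omega|\le1$.

Put $y_0=\varphi(0)$. Let $y_k=y_{k-1}+1$ if $y_{k-1}\le\varphi(k)$, and $y_k=y_{k-1}-1$ otherwise. By induction $|y_k-\varphi(k)|\le1$, since each step starts within distance 2 of $\varphi(k)$ and moves by 1 in its direction. Therefore
$$|h(x)-\omega\,y_{\lfloor z(x)\rfloor}|\le3\omega .$$
Apply Lemma 3 with $2N$ in place of $N$. ∎

**Proposition 5.** *Under (2), there is a measurable $g$ with $|g-f_0|\le A$ on $[0,1]^d$ that agrees on each finite set with some member of $\mathcal F$.*

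*Proof.* For $i\in J$ put $g_i=h_i$, which is affine and costs nothing.

For $i\notin J$, rescale $I_i$ to $[0,1]$ and apply Lemma 4 to each component of $h_i$, with $\mu=\lambda_iR_i^{\alpha_i}$. Run these $d_{i+1}$ networks side by side. They share at most $\min(d_i,t_id_{i+1})$ input wires.

Use one more layer to clip each output to $I_{i+1}$. Clipping to $[a,b]$ is the map $v\mapsto a+\sigma(v-a)-\sigma(v-b)$. It uses two gates and does not increase the error. We obtain $g_i:I_i^{d_i}\to I_{i+1}^{d_{i+1}}$ with
$$\|g_i-h_i\|_\infty\le\varepsilon_i:=6\lambda_i(R_i\sqrt{t_i})^{\alpha_i}(N_iL_i)^{-2\alpha_i/t_i}.$$

In $h_q\circ\dots\circ h_0$, replace $h_i$ by $g_i$ for $i=0,\dots,q$ in turn. Every $h_j$ satisfies
$$\|h_j(x)-h_j(x')\|_\infty\le\lambda_jt_j^{\alpha_j/2}\|x-x'\|_\infty^{\alpha_j}.$$
So the replacement at an index $i\notin J$ changes the output by at most
$$\varepsilon_i^{\beta_i}\prod_{j>i}\big(\lambda_jt_j^{\alpha_j/2}\big)^{\beta_j}=3^{-\beta_i}R_i^{\alpha_i\beta_i}t_i^{\alpha_i/2}A_i .$$
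Thus $G=g_q\circ\dots\circ g_0$ is within $A$ of $f_0$.

Let $g$ be $G$ clipped to $[-B,B]$. Given a finite set, pad $G$ with wires to depth $D-1$, apply Lemma 1, and append the two ReLUs that clip to $[-B,B]$. The resulting network lies in $\mathcal F$ and agrees with $g$ on that set. ∎

*Remark.* The networks $f_\Lambda$ produced here satisfy $f_\Lambda(x)=g(x)$ for each $x$ and all large $\Lambda$. Hence the measure of $\{|f_\Lambda-f_0|>A\}$ tends to zero, for any finite measure on the cube. This is the amended form of the approximation bound in Theorem 3 of [1].

## 4. Estimation

We use the following form of Warren's theorem [19]; see [4, Theorem 8.3].

> If $p_1,\dots,p_r$ are polynomials of degree at most $k$ in $S\le r$ real variables, then the vector $([p_1>0],\dots,[p_r>0])$ takes at most $2(2erk/S)^S$ values.

**Lemma 6.** *Fix $m$ pairs $(x_k,y_k)$. As $f$ ranges over all ReLU networks of the given architecture, the vector $([f(x_k)>y_k])_{k\le m}$ takes at most $(11mS)^{2SD}$ values.*

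*Proof.* Fix which units in the first $j$ layers are active at each $x_k$. The inputs to layer $j+1$ at these points are then given by at most $mS$ polynomials in the $S$ parameters, of degree at most $D+1\le S$. At the output layer, subtract $y_k$. By Warren's theorem these polynomials have at most $2(2emS)^S\le(11mS)^S$ sign patterns. Multiply over the $D+1\le2D$ layers. ∎

The suprema to which we apply the next lemma are over Borel-parametrized families, so they are measurable for the completed probability.

**Lemma 7.** *Let $\mathcal L$ be a class of functions bounded in absolute value by $b$, with at most $\Gamma$ distinct restrictions to any $2n$ points. For $0<s\le1/b$,*
$$\mathbb E\sup_{\ell\in\mathcal L}\big\{P(\ell-s\ell^2)-P_n\ell\big\}\le\frac{10\log\Gamma}{sn}.$$

*Proof.* Put $T(u,v)=v-10v^2-u$. For $|u|,|v|\le\frac1{10}$ we have $|T|\le|u|+2|v|\le1$, and hence $T^2\le5(u^2+v^2)$. Also $T(u,v)+T(v,u)=-10(u^2+v^2)$. Since $e^T\le1+T+T^2$ for $|T|\le1$,
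$$\tfrac12\big(e^{T(u,v)}+e^{T(v,u)}\big)\le1.\tag{4}$$

Let $(Z'_k)$ be an independent copy of the sample $(Z_k)$. By Jensen's inequality, the expectation in the lemma is at most
$$\frac{10}{sn}\,\mathbb E\sup_\ell H_\ell,\qquad H_\ell=\sum_{k=1}^nT\Big(\frac{s\ell(Z_k)}{10},\frac{s\ell(Z_k')}{10}\Big).$$
Swap each pair $Z_k,Z'_k$ independently with probability $\frac12$. This leaves the joint law unchanged. Condition on the $2n$ points and average over the swaps. By (4) and independence, $\mathbb E e^{H_\ell}\le1$ for each of the at most $\Gamma$ restrictions. Summing over these restrictions gives
$$\mathbb E\max_\ell H_\ell\le\log\sum_\ell\mathbb Ee^{H_\ell}\le\log\Gamma.\qquad∎$$

## 5. Proof of the theorem

Put $b=2\lambda_\tau B\ge1$, so that $|\ell_f|\le b$ whenever $|f|\le B$. Under (M) we have $\kappa\gamma\le1$, and so $c_{\kappa,\gamma}\ge4$. If $V>1/100$, both risk bounds follow from $\mathcal E\le b$. In proving them we may therefore assume $V\le1/100$, which implies $7\le S\le n$.

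**An oracle inequality.** Round $f\in\mathcal F$ to $\bar f=\frac Bn\lceil nf/B\rceil$. The value $\bar f(x)$ is determined by the $2n$ indicators $[f(x)>kB/n]$, $-n\le k<n$. By Lemma 6 with $m=4n^2$, the class $\{\ell_{\bar f}\}$ has at most
$$(44n^3)^{2SD}\le n^{10SD}$$
restrictions to any $2n$ points. For this class, the bound in Lemma 7 is $100V/s$.

We have $|\ell_f-\ell_{\bar f}|\le b/(2n)$, and $u\mapsto u-su^2$ is 3-Lipschitz on $[-b,b]$. So undoing the rounding costs at most $2b/n$. Inexact minimization costs at most $1/n\le b/n$. Since $3b/n\le V/s$, we get
$$\mathbb E\big\{\mathcal E(\hat f)-sP\ell_{\hat f}^2\big\}\le\mathbb E\inf_{f\in\mathcal F}P_n\ell_f+\frac{101V}s\qquad(0<s\le1/b).\tag{5}$$

The function $g$ of Proposition 5 agrees with a member of $\mathcal F$ at $X_1,\dots,X_n$. Hence
$$\mathbb E\inf_{f\in\mathcal F}P_n\ell_f\le\mathbb EP_n\ell_g=\mathcal E(g)\le\Psi(A).\tag{6}$$
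For the last inequality, $\mathcal E(g)\le\lambda_\tau A$ always holds. Under (Q), either $A\le\delta^0$ and $\mathcal E(g)\le c^0A^2$, or $A>\delta^0$ and $\lambda_\tau A\le\lambda_\tau A^2/\delta^0$.

**Part (a).** In (5) and (6), use $P\ell_{\hat f}^2\le b^2$ and take $s=10\sqrt V/b$. This gives $\mathbb E\,\mathcal E(\hat f)\le\Psi(A)+21b\sqrt V$.

**Part (b).** We have $\rho(\eta-u)-\rho(\eta)=\int_0^u([\eta\le z]-\tau)\,dz$. Under (M), with $u=f(x)-f_0(x)$, this gives
$$\mathbb E(\ell_f\mid X=x)=\int_0^u(F_x(z)-\tau)\,dz\ge\kappa\int_0^{|u|}\min(z,\gamma)\,dz\ge\frac\kappa2\min(u^2,\gamma|u|).$$
Hence $\Delta^2(f)\le c_{\kappa,\gamma}\mathcal E(f)$ for every $f\in\mathcal F$, whatever the value of $V$. Since $|f-f_0|\le2B$,
$$P\ell_f^2\le\lambda_\tau^2\cdot2B\,\Delta^2(f)\le b\,c_{\kappa,\gamma}\,\mathcal E(f).$$
Take $s=1/(2bc_{\kappa,\gamma})$ in (5) and use (6). The result is
$$\tfrac12\,\mathbb E\,\mathcal E(\hat f)\le\Psi(A)+202\,b\,c_{\kappa,\gamma}V.\qquad∎$$

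## 6. None of the four amendments can be dropped

This section is not used in the proof. Each example has $\tau=\frac12$, uses the printed architecture, and satisfies the hypotheses of Theorem 1 of [1] for large $n$. Each remains a counterexample after the other three amendments are made.

### 6.1. For $p>2$, the bound fails without (M)

The proof of Lemma 2 in [1] bounds the second moment of the excess loss by a multiple of its mean, using only boundedness. This is invalid because the excess loss changes sign. The conclusion fails too, even if $C$ may depend on the distribution.

Take $X$ uniform on $[0,1]$ and $f_0=0$, with $q=0$, $\lambda_0=0$ and $\alpha_0=N_0=L_0=B=1$. The class $\mathcal F$ is fixed and the approximation term vanishes.

Given $p>2$, choose $k\ge5$ with $\xi:=\frac12+\frac1{2k}<1-\frac1p$. Let $Y$ be symmetric and independent of $X$, with $\mathbb P(|Y|\le y)=y^k$ on $[0,1]$. For $|f|\le1$,
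$$\mathcal E(f)=\frac1{2(k+1)}\int|f|^{k+1}\,d\nu .$$
So (Q) holds and $Y$ is bounded. If (1) held, we would have $\mathbb E\,\mathcal E(\hat f)=O(n^{-\zeta})$ for some $\zeta\in(\xi,1)$. Jensen's inequality would then give
$$\mathbb EP\ell_{\hat f}^2\le\mathbb E\int\hat f^2\,d\nu=O\big(n^{-2\zeta/(k+1)}\big).$$

The constants $\pm u$, with $u=n^{-1/(2k)}$, belong to $\mathcal F$, and
$$\ell_u-\ell_{-u}=-\operatorname{sign}(Y)\min(|Y|,u).$$
For independent random signs, Khintchine's inequality gives
$$\mathbb E\Big|\sum_{j\le n}\pm a_j\Big|\ge\Big(\tfrac13\sum_j a_j^2\Big)^{1/2}\ge\frac{\sum_j|a_j|}{\sqrt{3n}}.$$
Apply this conditionally on the $|Y_j|$. Since $\mathbb E\min(|Y|,u)\ge u\,\mathbb E|Y|\ge5u/6$, we get $\mathbb E|P_n(\ell_u-\ell_{-u})|\ge u/(3\sqrt n)$. Therefore
$$\mathbb E\min(P_n\ell_u,P_n\ell_{-u})\le\frac{u^{k+1}}{12}-\frac u{6\sqrt n}=-\frac{n^{-\xi}}{12}.$$
Now use (5) with $s=n^{-1/2+\zeta/(k+1)}$, together with $\mathcal E(\hat f)\ge0$:
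$$\frac{n^{-\xi}}{12}\le s\,\mathbb EP\ell_{\hat f}^2+\frac{101V}s=O\big(n^{-1/2-\zeta/(k+1)}\log n\big).$$
This is impossible, because $\zeta/(k+1)>\xi/(k+1)=1/(2k)$.

### 6.2. The side lengths are needed

In the remaining examples, $Y=f_0(X)$, $p=2$, and all $\alpha_i=L_i=1$. Then $\mathcal E(f)=\frac12\|f-f_0\|_{L^1(\nu)}$. Letting $n\to\infty$ in a bound of the form (1), with approximation term $2\Psi(A')$, gives
$$\inf_{f\in\mathcal F}\|f-f_0\|_{L^1(\nu)}\le2A'.\tag{7}$$

Let $\nu$ be uniform on $[0,1]$ and let $N_i=1$. Write $f_0(x)=x^2/2$ as $h_1\circ h_0$, where $h_0(x)=Rx$ is affine and $h_1(u)=u^2/(2R^2)$ on $[0,R]$. Then $\lambda_1=1/R$, and the printed term is $A'=18/R$.

The class $\mathcal F$ does not depend on $R$, so (7) would force the infimum to be zero. But members of $\mathcal F$ are piecewise affine with a bounded number of pieces. Their $L^1$ distance from $x^2/2$ is therefore bounded below.

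### 6.3. The factor $t_i^{\alpha_i/2}$ is needed

We first record a consequence of Lemma 6. Let $\nu$ be uniform on $m$ disjoint translates $x_k+Q$ of a cube, and let $a>0$. Suppose that
$$2SD\log(11mS)<m/8.\tag{8}$$
Then there are labels $y_k\in\{0,1\}$ such that, whenever $f_0=ay_k$ on $x_k+Q$ for all $k$,
$$\|f-f_0\|_{L^1(\nu)}\ge a/8\qquad\text{for all }f\in\mathcal F.\tag{9}$$

To see this, choose the labels uniformly at random. By Hoeffding's inequality, they differ from a given pattern in at most $m/4$ places with probability at most $e^{-m/8}$. By (8) and Lemma 6, some labelling differs in more than $m/4$ places from every pattern $([f(x_k)>a/2])_k$. Each translate $f(\cdot+u)$ is a network of the same architecture, so it errs by at least $a/2$ at a quarter of the points. Averaging over $u\in Q$ proves (9).

Now take $q=0$, $t_0=d$ and $\lambda_0=N_0=1$. The printed term is $A'=18$, and $SD=O(d^4)$.

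A Hamming ball of radius $d/4$ contains at most a fraction $e^{-d/8}$ of $\{0,\frac12\}^d$. So a greedy choice gives $m=\lceil e^{d/8}\rceil$ points of this set, any two differing in more than $d/4$ coordinates. With $Q=[0,\frac14]^d$, the corresponding cubes are at mutual distance at least $a=\sqrt d/8$. Condition (8) holds for large $d$.

Let $U$ be the union of the cubes labelled 1. Put $f_0(x)=\sigma(a-\operatorname{dist}(x,U))$ and $B=a$. This function is 1-Lipschitz. By (7) and (9) we would have $\sqrt d/64\le36$, which is false for large $d$.

### 6.4. The printed width fails for unequal $N_i$

Let $k$ be a large power of 2, and put $K=k^4$, $H=k^{13}$ and $d=2$. Let $E_i=[i/H,(i+\frac12)/H]$. Use the $m=k^{17}$ squares $E_i\times E_j$ with $0\le i<H$ and $0\le j<K$.

Given labels $y_{ij}\in\{0,1\}$, choose $2H$-Lipschitz functions $u_j,v_j:[0,1]\to[0,1]$ with $u_j=y_{ij}$ and $v_j=[i=j]$ on $E_i$. Then
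$$f_0(x)=\max_{j<K}\min\{u_j(x_1),v_j(x_2)\}$$
equals $y_{ij}$ on $E_i\times E_j$.

This is a composition on unit cubes. The map $h_0$ lists the $2K$ functions $u_j,v_j$, with $t_0=1$ and $\lambda_0=2H$. It is followed by $q=1+\log_2K$ maps that take pairwise minima or maxima, with $t_i=2$ and $\lambda_i=1$.

Take $N_0=k^8$ and $N_i=k^4$ for $i\ge1$. Both the printed and the amended approximation terms are
$$O\big(H\sqrt K\,k^{-16}+\sqrt K\,k^{-4}\big)=O(1/k).$$
The printed width is $O(k^8)$ and $D=O(\log k)$. Hence
$$SD\log(11mS)=O(k^{16}\log^3k)=o(m).$$
So (8) holds for large $k$, and (9) with $a=1$ contradicts (7).

## References

1. G. Shen, Y. Jiao, Y. Lin, J. L. Horowitz, J. Huang. Deep quantile regression: mitigating the curse of dimensionality through composition. arXiv:2107.04907 (2021).
2. Z. Shen, H. Yang, S. Zhang. Deep network approximation characterized by number of neurons. *Commun. Comput. Phys.* 28 (2020). arXiv:1906.05497.
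3. P. L. Bartlett, N. Harvey, C. Liaw, A. Mehrabian. Nearly-tight VC-dimension and pseudodimension bounds for piecewise linear neural networks. *J. Mach. Learn. Res.* 20 (2019).
4. M. Anthony, P. L. Bartlett. *Neural Network Learning: Theoretical Foundations.* Cambridge University Press, 1999.
5. O. H. Madrid Padilla, W. Tansey, Y. Chen. Quantile regression with deep ReLU networks: estimators and minimax rates. arXiv:2010.08236 (2020).
6. M. H. Farrell, T. Liang, S. Misra. Deep neural networks for estimation and inference. *Econometrica* 89 (2021).
7. M. Yu, K. M. Tan, H. J. Wang, W.-X. Zhou. Deep neural expected shortfall regression with tail-robustness. arXiv:2511.08772 (2025).
8. Y. Ding, R. Li, L. Xue. New empirical process tools and their applications to robust deep ReLU networks and phase transitions for nonparametric regression. arXiv:2511.15841 (2025).
9. Z. Shen, H. Yang, S. Zhang. Optimal approximation rate of ReLU networks in terms of width and depth. *J. Math. Pures Appl.* 157 (2022).
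10. T. Nagler. Optimal approximation of smooth functions by ReLU neural networks. arXiv:2610.22693 (2026).
11. Y. Jiao, P. Wu, J. Z. Yang, P. Zhang. Error analysis of deep learning. arXiv:2611.23321 (2026).
12. P. L. Bartlett, V. Maiorov, R. Meir. Almost linear VC-dimension bounds for piecewise polynomial networks. *Neural Comput.* 10 (1998).
13. D. Yarotsky. Optimal approximation of continuous functions by very deep ReLU networks. *COLT* 2018.
14. I. Daubechies, R. DeVore, S. Foucart, B. Hanin, G. Petrova. Nonlinear approximation and (deep) ReLU networks. *Constr. Approx.* 55 (2022).
15. J. Fiat, E. Malach, S. Shalev-Shwartz. Decoupling gating from linearity. arXiv:1906.05032 (2019).
16. P. Koiran, E. D. Sontag. Neural networks with quadratic VC dimension. *J. Comput. System Sci.* 54 (1997).
17. T. Liang, A. Rakhlin, K. Sridharan. Learning with square loss: localization through offset Rademacher complexity. *COLT* 2015.
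18. E. J. McShane. Extension of range of functions. *Bull. Amer. Math. Soc.* 40 (1934).
19. H. E. Warren. Lower bounds for approximation by nonlinear manifolds. *Trans. Amer. Math. Soc.* 133 (1968).
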